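\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\l{\lambda}\def\s{\sigma}\def\t{\tau}\def\th{\theta}\def\w{\omega}\def\z{\zeta}
\def\n{\nabla}\def\p{\partial}\def\D{\Delta}\def\L{\Lambda}\def\O{\Omega}\def\G{\Gamma}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}\def\be{\mathbf{e}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cV{\mathcal{V}}
\def\dd{\,\mathrm{d}}\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\near{\mathrm{near}}\def\far{\mathrm{far}}
\DeclareMathOperator{\osc}{osc}

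\begin{document}

\title[Well-posedness and blow-up for topological models]{Critical well-posedness and formation of singularities for the topological Euler alignment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler alignment system on $\T^n$ with a topological kernel of order $0<\a<2$ and topological exponent $\t>0$. We prove local well-posedness for large non-vacuous data in the scale-invariant class $B^{n/2}_{2,1}\times B^{n/2+1-\a}_{2,1}$, and in $H^{m+\a}\times H^{m+1}$ for every real $m>\frac n2-\a$. This threshold cannot be lowered. In dimension 1, all smooth non-vacuous solutions are global if and only if $\t\le\a$. In every dimension, smooth non-vacuous solutions can blow up when $\t>\min\{n\a,\,n-1+\a\}$. In particular, global regularity fails for the Shvydkoy--Tadmor model $\t=n$ whenever $\a<1$.
\end{abstract}

\maketitle
\tableofcontents

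\section{Introduction}

Observations of starling flocks indicate that a bird responds to a roughly fixed number of neighbors, however far away they are \cite{Bal}. Shvydkoy and Tadmor \cite{STtopo} built this principle into the Euler alignment system
\begin{equation}\label{e:main}
\left\{\begin{aligned}
\rho_t+\n\cdot(\rho u)&=0,\\
u_t+u\cdot\n u&=\int\phi(x,y)(u(y)-u(x))\rho(y)\dd y
\end{aligned}\right.
\end{equation}
on $\T^n=\R^n/2\pi\Z^n$. Their kernel weakens communication according to the mass that lies between two agents:
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{n+\a-\t}\,d^\t(x,y)},\qquad d(x,y)=\Big(\int_{\O(x,y)}\rho\Big)^{1/n}.
\end{equation}
Here $0<\a<2$ and $\t>0$. The function $h\ge0$ is smooth and radial, $h(0)>0$, and $h(z)=0$ for $|z|\ge r_0$, where $r_0<\pi$. If $n=1$, then $\O(x,y)$ is the interval between $x$ and $y$. If $n\ge2$, it is the image of a fixed set $\O_0$ under an orientation-preserving similarity that takes $-\be_1,\be_1$ to $x,y$. We assume that
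\begin{itemize}
\item[(D1)] $\O_0$ is a Lipschitz domain;
\item[(D2)] $\O_0=-\O_0$, and $\O_0$ is invariant under the rotations fixing $\be_1$;
\item[(D3)] $\O_0\subset B_1(0)$.
\end{itemize}
The rotational invariance makes $\O(x,y)$ well defined. The flocking theorem of \cite{STtopo} applies when $\t\ge n$, and $\t=n$ is the model emphasized there.

For metric kernels, $\t=0$, smooth non-vacuous solutions are global in dimension 1 \cite{DKRT,ST1,ST3}, while vacuum can cause blow-up \cite{Tan}. In higher dimensions global solutions are known for special data, such as unidirectional flows \cite{TX} or small data in Besov spaces \cite{DMPW}; see \cite{BMTX} for the system with pressure.

For topological kernels, Reynolds and Shvydkoy \cite{RS} obtained weakly continuous local solutions in
\[
\cH^m=H^{m+\a}\times H^{m+1}
\]
for sufficiently large integers $m$. Lear, Reynolds and Shvydkoy \cite{LRS} showed that these solutions continue as long as $\n\rho$ and $\n u$ stay bounded. They also constructed global shear flocks and nearly aligned flocks, and recorded general global well-posedness as an open problem. In dimension 1, the current version of \cite{STtopo} proves global regularity for $\t=1$ and $1\le\a<2$. The arXiv version of \cite{RS} quotes an earlier version of that result for $\t\le\a$, and its main theorem asserts global existence for $n=1$ with no condition on $\t$. Bounded and purely topological kernels on the line were studied recently by Leslie and Peszek \cite{LP}.

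Apart from the cutoff $h$, the system is invariant under $(\rho,u)\mapsto(\rho,\l^{\a-1}u)(\l x,\l^\a t)$. Our first result reaches the corresponding critical space
\[
\cB=B^{n/2}_{2,1}(\T^n)\times B^{n/2+1-\a}_{2,1}(\T^n),
\]
which contains $\cH^m$ for every $m>\frac n2-\a$.

\begin{theorem}\label{t:local}
Let $(\rho_0,u_0)\in\cB$ and $\rho_0>0$. For some $T>0$ the system \eqref{e:main}--\eqref{e:kernel} has a unique solution in the class
\begin{equation}\label{e:class}
(\rho,u)\in C([0,T];\cB),\qquad\rho>0,\qquad\int_0^T\|\n u\|_\infty\dd t+\sup_{0<t\le T}t\|\n u\|_\infty<\infty.
\end{equation}
\begin{itemize}
\item[(a)] The time $T$ is uniform on compact sets of such data, and the solution depends continuously on the data in $C([0,T];\cB)$.
\item[(b)] If the data belong to $\cH^m$ for a real $m>\frac n2-\a$, then
\[
(\rho,u)\in C([0,T];\cH^m),\qquad u\in L^2(0,T;H^{m+1+\frac\a2}),
\]
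with continuous dependence in $C([0,T];\cH^m)$. The time $T$ and the upper and lower bounds of $\rho$ on $[0,T]$ depend only on $\min\rho_0$ and the $\cH^m$ norm of the data.
\item[(c)] If in addition $m>-1$, and the maximal time of existence $T^*$ is finite, then $\int_0^{T^*}\|\n u\|_\infty\dd t=\infty$.
\item[(d)] The last assertion of {\rm(b)} fails for $m<\frac n2-\a$. For every $K>1$ there are smooth data with $\rho_0=1$ and $\|u_0\|_{H^{m+1}}\le1/K$ that admit no solution on $[0,1/K]$ with $1/K\le\rho\le K$.
\end{itemize}
\end{theorem}

The condition $m>-1$ is automatic unless $n=1$ and $\a>3/2$. Next we settle global regularity in dimension 1 for all values of the parameters.

\begin{theorem}\label{t:1D}
Let $n=1$.
\begin{itemize}
\item[(i)] If $\t\le\a$, every solution with non-vacuous data in $\cH^m$, $m>\frac12$, is global.
\item[(ii)] If $\t>\a$, let $\rho_0>0$ and $U$ be smooth, with $U$ nonconstant. For all large $A$ the solution with data $(\rho_0,AU)$ blows up in time $O(1/A)$.
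\end{itemize}
\end{theorem}

Thus the one-dimensional assertion in \cite{RS} does need the restriction $\t\le\a$. Blow-up also occurs in higher dimensions.

\begin{theorem}\label{t:blow}
Let $n\ge1$ and $\t>\min\{n\a,\,n-1+\a\}$. There is $u_0\in C^\infty(\T^n)$ such that the solution with data $(1,u_0)$ has $T^*<\infty$. Its density stays bounded away from zero, and
\[
\max\rho(t)\sim(T^*-t)^{-k},\qquad\|\n u(t)\|_\infty\sim(T^*-t)^{-1}.
\]
If $\t>n\a$, one can take $k=1$, and the density blows up on a hyperplane. If $\t>n-1+\a$, one can take $k=n$, and it blows up at a point.
\end{theorem}

To our knowledge these are the first singularities for \eqref{e:main}--\eqref{e:kernel} that arise from smooth non-vacuous data. They answer the problem recorded in \cite{LRS} negatively in the stated range, which includes $\t=n$, $0<\a<1$ in every dimension. The range is optimal for $n=1$. For $n\ge2$ we do not decide whether solutions are global when $\t\le\min\{n\a,n-1+\a\}$. In particular the case $\t=n$, $\a\ge1$ and the metric case remain open.

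The local theory in \cite{RS,LRS} rests on the quantity $e=\n\cdot u+\int\phi(x,y)(\rho(y)-\rho(x))\dd y$. We use instead a gain of $\a$ derivatives on $u$ in $L^1_t$, as in Danchin's work on compressible flows \cite{Dan}. The tools are Meyer's telescoping series and Tao's frequency envelopes. Uniqueness is proved in Lagrangian variables, in the spirit of Hoff \cite{Hoff}.

In dimension 1 we start from the conservation law of \cite{STtopo}. Its Lagrangian form for bounded kernels, and the use of mass coordinates, appear in \cite{LP}. We observe that in these coordinates $1/\rho$ solves a symmetric parabolic equation without drift.

For Theorem~\ref{t:blow} we perturb a very flat singularity of the Burgers equation and remove its unstable modes by a topological argument. This strategy was used for scalar equations by Collot, Ghoul and Masmoudi \cite{CGM} and by Oh and Pasqualotto \cite{OP}. The new difficulty is that the kernel depends nonlocally on the density, which is itself blowing up.

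Section~\ref{s:prelim} fixes notation. Sections~\ref{s:coer}--\ref{s:visc} prove Theorem~\ref{t:local}, except for uniqueness when $n=1$. That point and Theorem~\ref{t:1D} are treated in Section~\ref{s:1D}. Section~\ref{s:blow} proves Theorem~\ref{t:blow}, and the Appendix contains a geometric lemma.

\section{Preliminaries}\label{s:prelim}

Put $\g=\t/n$, $\d_zf(x)=f(x+z)-f(x)$, and $M_zf(x)=\fint_{\O(x,x+z)}f$, with $M_0f=f$. After multiplying $h$ by a constant, which equals $1$ if $n=1$, we have
\[
\phi(x,x+z)=h(z)|z|^{-n-\a}(M_z\rho(x))^{-\g}.
\]
We write $\phi_0$ for the same expression with $h$ replaced by the indicator of $\{|z|\le r_0\}$. The right side of the velocity equation, a principal value, is denoted by $\cC_\rho u$. Since $\phi$ is symmetric,
\begin{equation}\label{e:weak}
\int\rho\,\cC_\rho u\cdot\psi\dd x=-\frac12\iint\phi(x,x+z)\,\d_zu\cdot\d_z\psi\,\rho(x)\rho(x+z)\dd z\dd x.
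\end{equation}
This makes sense for Lipschitz $u$ and $\psi$. A solution in the class \eqref{e:class} is required to satisfy, in distributions, the continuity equation and the equation $(\rho u)_t+\n\cdot(\rho u\otimes u)=\rho\,\cC_\rho u$.

We have $\O(x,x+z)=x+|z|U_z\O(0,\be_1)$, where $U_z$ is a rotation taking $\be_1$ to $z/|z|$ (a sign if $n=1$). Locally $U_z$ can be chosen smooth and homogeneous of degree zero. So if one of the two endpoints moves with unit speed, a point $\z\in\p\O$ moves with speed at most $C/|z|$ times its distance from the other endpoint. This and the divergence theorem give
\begin{equation}\label{e:M}
\|\n_zM_zf\|_\infty\le\frac C{|z|}\|f\|_\infty,\qquad\|M_z\n f\|_2\le\frac C{|z|}\|f\|_2 .
\end{equation}
Also $\|M_zf-f\|_p\le|z|\|\n f\|_p$, and $M_z$ commutes with $\n_x$. Define
\[
\osc f(x,z)=|\d_zf(x)|+\fint_{\p\O(x,x+z)}|f-f(x)|.
\]
The next lemma is proved in the Appendix.

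\begin{lemma}\label{l:geom}
{\rm(i)} For every $x$ and $r>0$,
\[
\int_{|z|<r}(\osc f)^2\frac{\dd z}{|z|^{n+\a}}\le4\int_{|z|<r}|\d_zf(x)|^2\frac{\dd z}{|z|^{n+\a}}.
\]
{\rm(ii)} Move the points $x$, $x+z$ and the measure $\rho\dd x$ with a Lipschitz velocity field $Y$. Then $\phi$ changes at a rate of at most $C\phi_0|z|^{-1}\osc Y$. The constant depends on $\rho$ only through $\sup\rho/\inf\rho$ on $B(x,2|z|)$.
\end{lemma}

Let $S_k$, $k\ge0$, be the usual smooth projections to frequencies $|\xi|<2^k$, with symbols in $[0,1]$ equal to $1$ on $|\xi|\le2^{k-1}$. Put $S_k=S_0$ for $k<0$, $\D_0=S_0$, and $\D_k=S_k-S_{k-1}$ for $k\ge1$. The norm of $B^s_{2,1}$ is $\sum2^{ks}\|\D_kf\|_2$. Finally, $\L^\a=(-\D)^{\a/2}$, so that $\mathrm{p.v.}\int\d_zf\,|z|^{-n-\a}\dd z=-c_\a\L^\a f$.

\section{Coercivity bounds on the alignment operator}\label{s:coer}

Let $\rho,u$ be smooth, with $1/K\le\rho\le K$. Set $a=c_\a h(0)\rho^{1-\g}$ and
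\[
U_k=\|\D_ku\|_2,\quad P_k=\|\D_k\rho\|_2,\quad L=\|\n u\|_\infty,\quad
\w_k=2^{-k\a/2}+\sup_z\frac{\|\d_z\rho\|_\infty}{(1+2^k|z|)^{\a/2}}.
\]
Note that $\w_k\to0$ uniformly on equicontinuous families of densities.

\begin{proposition}\label{p:coer}
Let $N\ge1$ be an integer and $\mu_{jk}=\min\{1,2^{N(k-j)}\}$. With constants depending on $K$ and $N$,
\begin{gather}
\|\D_j\cC_\rho u+a\L^\a\D_ju\|_2\le C\sum_k\mu_{jk}\big(\w_k2^{k\a}U_k+L2^{k(\a-1)}P_k\big),\label{e:para}\\
\int a\L^\a\D_ju\cdot\D_ju\dd x\ge(c-C\w_j)2^{j\a}U_j^2.\label{e:gard}
\end{gather}
If $n=1$ and $\a>1$, then \eqref{e:para} also holds with $\mu_{jk}=2^{(j-k)/2}$ for $k>j$, provided that $C$ may depend on $\|\rho\|_{H^{1/2}}$ and that $L,\w_k$ are replaced by
\begin{equation}\label{e:second}
L+\|u_x\|_{H^{1/2}},\qquad\w_k+2^{-k/2}+2^{k/2}\sup_z\frac{\|\d_z\rho\|_2}{1+2^k|z|}.
\end{equation}
\end{proposition}

\begin{proof}
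Take a smooth $G$, bounded together with all its derivatives, such that $G(r)=r^{-\g}$ on $[1/K,K]$. Put
\[
b[r](x,z)=h(z)G(M_zr(x))\,r(x+z),\qquad I(b,f)=\mathrm{p.v.}\int b\,\d_zf\,\frac{\dd z}{|z|^{n+\a}}.
\]
Then $\cC_\rho u=I(b[\rho],u)$. We use repeatedly the splitting
\begin{multline}\label{e:split}
I(b,f)=\int_{|z|>2^{-k}}b\,\d_zf\frac{\dd z}{|z|^{n+\a}}\\
+\int_{|z|<2^{-k}}\Big[(b(x,z)-b(x,0))\d_zf+\tfrac12b(x,0)(\d_zf+\d_{-z}f)\Big]\frac{\dd z}{|z|^{n+\a}}.
\end{multline}
Telescoping the sequence $I(b[S_k\rho],S_ku)$ gives
\[
\cC_\rho u=\sum_{k\ge1}\big(-S_{k-4}a\,\L^\a\D_ku+R_k+R_k'\big),
\]
where
\[
R_k=I(b_k,\D_ku),\quad b_k=b[S_k\rho]-c_\a^{-1}S_{k-4}a,\quad R_k'=I(b[S_k\rho]-b[S_{k-1}\rho],S_{k-1}u).
\]

\medskip\noindent{\sc The main term.}
For $f=\rho$ or $f=a$, and $l\ge1$, the definition of $\w_k$ implies
\begin{equation}\label{e:omega}
\|f-S_kf\|_\infty+2^{-kl}\|\n^lS_kf\|_\infty\lesssim\w_k.
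\end{equation}
It also implies $\|[\Pi,a]\|_{L^2\to L^2}\lesssim\w_j$ when $\Pi$ is convolution with a fixed Schwartz function rescaled to length $2^{-j}$. Only the indices $|k-j|\le4$ contribute to $\D_j\sum_kS_{k-4}a\,\L^\a\D_ku$. Hence this sum differs from $a\L^\a\D_ju$ by $O(\sum_{|k-j|\le4}\w_k2^{k\a}U_k)$ in $L^2$.

For \eqref{e:gard} with $j\ge1$, write $\L^\a\D_ju=2^{j\a}\Pi^2\D_ju$ with a self-adjoint $\Pi$ of this type, and commute one $\Pi$ with $a$. The case $j=0$ is trivial because $\w_0\ge1$.

\medskip\noindent{\sc The term $R_k$.}
By \eqref{e:omega}, for every $l\ge0$,
\[
|\n_x^lb_k|\lesssim2^{kl}\w_k(1+2^k|z|)^{\a/2},\qquad|\n_x^l(b_k(x,z)-b_k(x,0))|\lesssim2^{kl}\w_k2^k|z|.
\]
So \eqref{e:split} gives $\|\n^lR_k\|_2\lesssim2^{kl}\w_k2^{k\a}U_k$.

\medskip\noindent{\sc The term $R_k'$.}
Put $w=S_{k-1}u$. Then $R_k'$ is the average of $I(b'[r]\D_k\rho,w)$ over $r=S_{k-1}\rho+\vartheta\D_k\rho$, $0\le\vartheta\le1$, where
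\[
b'[r]f=h(z)\big(G'(M_zr)\,r(x+z)M_zf+G(M_zr)f(x+z)\big).
\]
For $|z|<2^{-k}$ we use
\[
|\d_zw|\lesssim L|z|,\qquad|\d_zw+\d_{-z}w|\lesssim2^kL|z|^2.
\]
The amplitude $b'[r]\D_k\rho$ has $L^2_x$ norm $O(P_k)$, and its increment from $z=0$ has norm $O(2^k|z|P_k)$. So this region contributes $O(2^{k(\a-1)}LP_k)$ to \eqref{e:split}.

For $|z|>2^{-k}$ write $\D_k\rho=\n\cdot g$, where $g$ has the same spectrum and $\|g\|_2\lesssim2^{-k}P_k$. In the first term of $b'$ we apply the second bound in \eqref{e:M}. In the second term we integrate by parts in $z$ and apply the first bound in \eqref{e:M}. The total, including the boundary term on $|z|=2^{-k}$, is at most
\[
CL\|g\|_2\Big(2^{k\a}+\int_{|z|>2^{-k}}|z|^{-n-\a}\dd z\Big)\lesssim2^{k(\a-1)}LP_k.
\]
An $x$-derivative preserves this structure and costs a factor $2^k$. Hence $\|\n^lR_k'\|_2\lesssim2^{kl}2^{k(\a-1)}LP_k$. The cases $l=0$ and $l=N$ of the bounds on $R_k$ and $R_k'$ prove \eqref{e:para}.

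\medskip\noindent{\sc Case $n=1$, $\a>1$.}
Let $L,\w_k$ now denote the quantities \eqref{e:second}. Then
\[
\|b_k(\cdot,z)\|_2\lesssim2^{-k/2}\w_k(1+2^k|z|),\qquad\|b_k(\cdot,z)-b_k(\cdot,0)\|_2\lesssim2^{k/2}\w_k|z|.
\]
Since $\a>1$, \eqref{e:split} gives $\|R_k\|_1\lesssim2^{-k/2}\w_k2^{k\a}U_k$.

Next, by the Leibniz rule, $I(b'[r]g_x,w)$ equals $\p_xI(b'[r]g,w)$ minus terms in which the derivative falls on $r$ or $w$. By the previous step, $\D_j$ of the first expression is $O(2^{j-k}2^{k(\a-1)}LP_k)$ in $L^2$. By \eqref{e:split} and Cauchy--Schwarz, the other terms have $L^1$ norm at most
\[
C2^{k(\a-1)}\|g\|_2\big(L\|r_x\|_2+\|w_{xx}\|_2\big)\lesssim2^{-k/2}2^{k(\a-1)}LP_k.
\]
Bernstein's inequality $\|\D_jf\|_2\lesssim2^{j/2}\|f\|_1$ finishes the proof.
\end{proof}

\section{A priori estimates}\label{s:apriori}

We consider smooth solutions of
\begin{equation}\label{e:visc}
\rho_t+\n\cdot(\rho u)=\e\D\rho,\qquad u_t+u\cdot\n u=\cC_\rho u+\e\D u,\qquad0\le\e\le1.
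\end{equation}
All constants are independent of $\e$. Fix $\s\ge n/2$ and put
\[
s=\s+1-\a,\qquad x_j=2^{js}U_j,\qquad y_j=2^{j\s}P_j.
\]
If $s\le0$, then $n=1$, $\a\ge\frac32$ and $s>-\frac12$. In that case $L$ and $\w_k$ denote the quantities \eqref{e:second}. Let $2\d=\min\{1,\s,s\}$ if $s>0$, and $2\d=s+\frac12$ otherwise. Define the envelopes
\[
E_i=\sum_j2^{-\d|i-j|}(x_j+\eta y_j),\qquad D_i=\sum_j2^{-\d|i-j|}2^{j\a}x_j .
\]

\begin{lemma}\label{l:env}
Suppose $1/K\le\rho\le K$. There are $c,\eta,\w_*,C>0$, depending on $K$ and $\s$, with the following property. If $\w_k\le\w_*$ for all $k\ge k_0$, then
\begin{equation}\label{e:env}
E_i'+\tfrac c2D_i\le C(2^{k_0\a}+L)E_i.
\end{equation}
When $s\le0$, the constants $\w_*$ and $C$ also depend on a bound for $\|\rho\|_{H^{1/2}}$.
\end{lemma}

\begin{proof}
Apply $\D_j$ to \eqref{e:visc} and test with $\D_j\rho$ and $\D_ju$. The viscous terms have a good sign. For $f=u$ or $f=\rho$ write
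\[
u\cdot\n f=\sum_kS_{k-4}u\cdot\n\D_kf+\sum_{k\ge1}\D_ku\cdot\n S_{k+3}f.
\]
By the standard commutator estimate and an integration by parts, the first sum contributes at most $CL\sum_{|k-j|\le4}\|\D_kf\|_2$ to $\ddt\|\D_jf\|_2$. In the second sum only $k\ge j-6$ matter. Its terms have $L^2$ norm $O(LU_k)$ if $f=u$, and $O(2^kU_k)$ if $f=\rho$.

Suppose $s\le0$, $f=u$ and $k>j+8$. Then only frequencies $\sim2^k$ of the last factor contribute. Bernstein's inequality improves the bound to $C2^{(j-k)/2}LU_k$.

Finally, the identity $\rho\n\cdot u=\sum S_k\rho\,\n\cdot\D_ku+\sum\D_k\rho\,\n\cdot S_{k-1}u$ gives
\[
\|\D_j(\rho\n\cdot u)\|_2\lesssim\sum_{k\ge j-3}(2^kU_k+LP_k).
\]

Combine these bounds with Proposition~\ref{p:coer} for $N>|s|+1$. Since $\s+1=s+\a$, we obtain
\begin{align}
x_j'+c2^{j\a}x_j&\le C\sum_k2^{-2\d|j-k|}\big(\w_k2^{k\a}x_k+L(x_k+y_k)\big),\label{e:x}\\
y_j'&\le C_1\sum_k2^{-2\d|j-k|}\big(2^{k\a}x_k+Ly_k\big).\notag
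\end{align}
Here $c$ and $C_1$ depend only on $K$ and $\s$. Sum with the weights $2^{-\d|i-j|}$, using $\sum_j2^{-\d|i-j|-2\d|j-k|}\lesssim2^{-\d|i-k|}$. Choose $\eta$ small, and then $\w_*$ small, so that the terms containing $2^{k\a}x_k$ are absorbed by $\frac c2D_i$. The exceptions are the terms $\w_k2^{k\a}x_k$ with $k<k_0$, which contribute $O(2^{k_0\a}E_i)$.
\end{proof}

\begin{proposition}\label{p:apriori}
Let $\cK\subset\cB$ be a compact set of data with positive densities. There are $T,K>0$ such that every smooth solution of \eqref{e:visc} with data in $\cK$ satisfies, on the part of $[0,T]$ where it is defined,
\[
1/K\le\rho\le K,\qquad\int_0^t\|\n u\|_\infty\dd t'+t\|\n u(t)\|_\infty\le C.
\]
Moreover, for every $\s\ge n/2$,
\begin{equation}\label{e:apriori}
E_i(t)+\int_0^tD_i\dd t'\le C_\s E_i(0).
\end{equation}
\end{proposition}

\begin{proof}
Choose $K$ so that $2/K\le\rho_0\le K/2$ on $\cK$, and first take $\s=n/2$. The sequences $E_i(0)$ are bounded in $\ell^1$ and have uniformly small tails. Therefore
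\[
\varrho(T)=\sup_\cK\sum_k\min\{1,T2^{k\a}\}E_k(0)\to0\quad\text{as }T\to0.
\]
By Bernstein's inequality $L\lesssim Z:=\sum_k2^{k\a}x_k$, for either meaning of $L$.

Assume that $1/K\le\rho\le K$ and $E_i\le3E_i(0)$ for all $i$ on some initial time interval. We have
\[
\|\d_z\rho\|_\infty\lesssim\sum_l\min\{1,2^l|z|\}y_l,\qquad\|\d_z\rho\|_2\lesssim\sum_l\min\{1,2^l|z|\}2^{-ln/2}y_l.
\]
Hence $\w_k\le\bar\w_k$, where $\bar\w_k\to0$ depends only on $\cK$. This fixes $k_0$ in Lemma~\ref{l:env}.

As long as $\int_0^t(2^{k_0\a}+Z)$ stays below a small constant, \eqref{e:env} gives $E_i+\frac c2\int_0^tD_i\le2E_i(0)$. The maximum principle keeps $\rho$ strictly between $1/K$ and $K$. In turn,
\[
\int_0^t2^{k\a}x_k\dd t'\lesssim\min\{1,T2^{k\a}\}E_k(0),
\]
so that $\int_0^tZ\lesssim\varrho(T)$. For small $T$ the assumptions are strictly improved, and so they hold throughout $[0,T]$. Lemma~\ref{l:env} then gives \eqref{e:apriori} for every $\s$.

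Return to $\s=n/2$. Let $A_j=\sup_tt2^{j\a}x_j$ and $A=\sum A_j$, which is finite on compact intervals of smoothness. Multiply \eqref{e:x} by $t$ and apply Duhamel's formula to $tx_j$:
\[
A_j\lesssim\min\{1,T2^{j\a}\}\Big((1+A)E_j(0)+\sum_k2^{-2\d|j-k|}\bar\w_kA_k\Big).
\]
Summation gives $A\le C\varrho(T)+o(1)A$ as $T\to0$. After decreasing $T$ we get $tL\lesssim A\le C$.
\end{proof}

\section{Viscous regularization and local well-posedness}\label{s:visc}

\subsection{Existence}
Fix $\max\{1,\a\}<\a'<2$ and a large $\s$. We use \eqref{e:split} with $k=0$, the algebra property of Sobolev spaces, and the bounds
\[
\|M_zf-f\|_{H^{\s-1}}+\|\d_zf\|_{H^{\s-1}}\lesssim|z|\|f\|_{H^\s},\qquad\|\d_zf+\d_{-z}f\|_{H^{\s-\a'}}\lesssim|z|^{\a'}\|f\|_{H^\s}.
\]
They show that the nonlinear terms of \eqref{e:visc} are locally Lipschitz from $\{(\rho,u)\in H^\s\times H^\s:\rho>0\}$ to $H^{\s-\a'}$. Since $\a'<2$, for $\e>0$ the contraction principle gives smooth local solutions. They continue as long as their $H^\s$ norm and $1/\min\rho$ stay bounded.

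Take the data $S_\ell(\rho_0,u_0)$ and $\e=1/\ell$, with $\ell$ large. By Proposition~\ref{p:apriori} the solutions exist on a common interval $[0,T]$. They satisfy \eqref{e:apriori} with the envelope of $(\rho_0,u_0)$ on the right.

Each dyadic block has time derivative $O_j(1+Z)$. The functions $Z$ are uniformly integrable in time, since $\int_I2^{k\a}x_k\lesssim\min\{1,|I|2^{k\a}\}E_k(0)$ for every interval $I$. By \eqref{e:apriori} the high-frequency tails are uniformly small. So a subsequence converges in $C([0,T];\cB)$, and the velocities converge in $L^1(0,T;B^{n/2+1}_{2,1})$.

This allows us to pass to the limit in the weak formulation. The viscous term in the equation for $\rho u$ is $\e(\D(\rho u)-2\n\rho\cdot\n u)$. It tends to zero in distributions, because $\n\rho$ is bounded in $L^\infty_tH^{-1/2}$ and $\n u$ is bounded in $L^1_tH^{1/2}$. The limit belongs to the class \eqref{e:class}.

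If the data lie in $\cH^m$, use \eqref{e:apriori} with $\s=m+\a$. Then $E_i(0)\in\ell^2$, and the convergence holds in $C([0,T];\cH^m)$. The bound $\int2^{j\a}x_j^2\dd t\lesssim E_j(0)^2$ gives $u\in L^2_tH^{m+1+\a/2}$. In particular, smooth data give smooth solutions.

\subsection{Uniqueness}
Let $n\ge2$; the case $n=1$ is treated in Section~\ref{s:mass}. Now $\frac n2+1-\a>0$, so $u\in C_tL^2$. Let $X$ be the bi-Lipschitz flow of a solution, $v=u\circ X$, and $\Phi(a,b)=\phi(X(a),X(b))$. Test the momentum equation with $\psi\circ X^{-1}$, where $\psi$ is Lipschitz. For $t>0$ this gives
\begin{equation}\label{e:lagr}
\ddt\int v\cdot\psi\,\rho_0\dd a=-\frac12\iint\Phi\,(v(b)-v(a))\cdot(\psi(b)-\psi(a))\rho_0(a)\rho_0(b)\dd a\dd b.
\end{equation}
The resulting energy identity shows that $v\in L^2_tH^{\a/2}$.

Take two solutions with the same data, and put $w=v_1-v_2$ and $Y=X_1-X_2=\int_0^tw$. On a short time interval the maps $X_2+\vartheta Y$, $0\le\vartheta\le1$, are uniformly bi-Lipschitz. They push $\rho_0$ forward to densities that are bounded above and below. Apply Lemma~\ref{l:geom}(ii) along this family, and then Lemma~\ref{l:geom}(i):
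\[
\iint|\Phi_1-\Phi_2|^2|a-b|^{n+\a+2}\dd a\dd b\lesssim\|Y\|_{H^{\a/2}}^2\le t\int_0^t\|w\|_{H^{\a/2}}^2\dd t'.
\]
Subtract the two identities \eqref{e:lagr} and test with $w$. Since $|v_2(a)-v_2(b)|\lesssim\|\n u_2\|_\infty|a-b|$, we find
\[
\ddt\int\rho_0|w|^2\dd a+c\|w\|_{H^{\a/2}}^2\le C\|w\|_2^2+Ct\|\n u_2\|_\infty^2\int_0^t\|w\|_{H^{\a/2}}^2\dd t'.
\]
By \eqref{e:class}, $t\|\n u_2\|_\infty^2$ is integrable. Gr\"onwall's lemma gives $w=0$ for a short time, and the argument can be repeated.

\subsection{Continuous dependence and continuation}
A convergent sequence of data, together with its limit, is a compact set. The compactness argument above applies to the corresponding solutions, and uniqueness identifies their limit. This proves (a) and the continuous dependence in (b). It also gives convergence of $\n u$ in $L^1_tL^\infty$. Bounded subsets of $\cH^m$ are relatively compact in $\cB$, so the rest of (b) follows.

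For (c), suppose $\int_0^{T^*}\|\n u\|_\infty\dd t<\infty$. Then the flow is uniformly bi-Lipschitz. The functions
\[
\rho(X(a,t),t)=\rho_0(a)\exp\Big(-\int_0^t(\n\cdot u)(X(a,t'),t')\dd t'\Big)
\]
converge uniformly as $t\to T^*$. Hence the densities $\rho(t)$, $t<T^*$, are equicontinuous and bounded above and below. So Lemma~\ref{l:env} applies with $s=m+1>0$ and with fixed $K$ and $k_0$. We apply it to the smooth solutions with data $S_\ell(\rho_0,u_0)$ on any $[0,T']$, $T'<T^*$, and let $\ell\to\infty$. The resulting bound in $\cH^m$ does not depend on $T'$. By (b), the solution extends past $T^*$.

\subsection{Sharpness}
We prove (d). After increasing $m$ we may assume that $-\frac n2<m+1<\frac n2+1-\a$. Fix $0<\d<\frac n2-\a-m$. Let $U(x)=-\chi(|x|)x$, where $\chi$ is a smooth nonincreasing cutoff equal to $1$ near $0$. The Burgers solution $\bar u$ with data $U$ is smooth for $t<1$. The density $\bar\rho$ that it transports, with $\bar\rho(\cdot,0)=1$, satisfies $\bar\rho(0,t)=(1-t)^{-n}$. Choose $t_1<1$ with $\bar\rho(0,t_1)>K$.

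Take $u_0=\l^{\a-1+\d}U(\l x)$. Then $\|u_0\|_{H^{m+1}}\to0$ as $\l\to\infty$. Suppose that $1/K\le\rho\le K$ up to the time $t_1\l^{-\a-\d}$, for arbitrarily large $\l$. Rescale so that the initial velocity is $U$ and the final time is $t_1$. The rescaled kernel is at most $C_K\l^{-\d}|z|^{-n-\a}$. By \eqref{e:weak} and the inequality $-\d_zu\cdot\d_z(u-\bar u)\le\frac14|\d_z\bar u|^2$,
\[
\ddt\int\rho|u-\bar u|^2\dd x\le2\|\n\bar u\|_\infty\int\rho|u-\bar u|^2\dd x+C_K\l^{-\d}\|\bar u\|_{H^{\a/2}}^2.
\]
Thus $u-\bar u\to0$ in $L^\infty_tL^2$. Every weak-$*$ limit of $\rho$ solves the continuity equation with velocity $\bar u$, so it equals $\bar\rho$. This contradicts $\rho\le K$.

\section{The one-dimensional model}\label{s:1D}

\subsection{Mass coordinates and uniqueness}\label{s:mass}
Label the particles by $\xi=\int_0^x\rho_0$, which has period $\cM=\int_\T\rho_0$. Let $X(\xi,t)$ be the position, $v=X_t$, and $J=X_\xi=1/\rho$. The topological distance between the particles $\xi$ and $\eta$ is $|\xi-\eta|$ at all times. Therefore
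\[
\Phi(\xi,\eta)=\frac{G'(|X(\eta)-X(\xi)|)}{|\eta-\xi|^\t},\qquad G'(r)=h(r)r^{\t-1-\a}\ge0.
\]
By \eqref{e:lagr}, for every periodic Lipschitz $\psi$ the quantity
\begin{equation}\label{e:cons}
\int_0^\cM v\psi\dd\xi+\int_0^\cM\!\!\int_0^\cM\frac{G(\d_\eta X)-G(\eta)}{\eta^\t}\,\d_\eta\psi\dd\eta\dd\xi
\end{equation}
is constant for $t>0$. The double integral converges, since its integrand is $O(\eta^{1-\a})$.

For smooth $\psi$, the expression \eqref{e:cons} is continuous at $t=0$. Indeed, its first term is the pairing of $u\in C_tH^{-1/2}$ with $\rho\cdot(\psi\circ X^{-1})\in C_tH^{1/2}$. So two solutions with the same data have the same value of \eqref{e:cons}. This holds for smooth $\psi$ and, by approximation, for Lipschitz $\psi$.

Subtract the two expressions at a time $t>0$ and take $\psi=X_1-X_2$. Since $G$ is nondecreasing, $\ddt\|X_1-X_2\|_2^2\le0$. This proves uniqueness and completes the proof of Theorem~\ref{t:local}.

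For a smooth solution, replace $\psi$ by $\psi'$ in \eqref{e:cons} and integrate by parts. We obtain
\begin{equation}\label{e:J}
J_t=\cL J+q(\xi),\qquad\cL f(\xi)=\mathrm{p.v.}\int_\R\Phi(\xi,\eta)(f(\eta)-f(\xi))\dd\eta,
\end{equation}
where $q$ does not depend on time. It is the ratio $e/\rho$ of \cite{STtopo}. The maximum principle gives
\begin{equation}\label{e:Jup}
J\le\max J(\cdot,0)+t\|q\|_\infty.
\end{equation}

\subsection{Blow-up for $\t>\a$}
Now we may take $G(0)=0$, so that $0\le G(r)\lesssim r^{\t-\a}$. Choose a smooth periodic $\psi\ge0$ with $\int\psi\,\p_\xi[U(X(\xi,0))]\dd\xi=-1$. Put $C_1=2\int J(\xi,0)\psi\dd\xi+1$.

Suppose the solution is smooth on $[0,C_1/A]$. Since $\|q\|_\infty\lesssim A$, \eqref{e:Jup} bounds $J$ independently of $A$. Hence the double integral in \eqref{e:cons}, with $\psi'$ in place of $\psi$, is $O(1)$. It follows that
\[
\ddt\int J\psi\dd\xi=-\int v\psi'\dd\xi=-A+O(1).
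\]
For large $A$ we get $\int J\psi\dd\xi<0$ at time $C_1/A$, which is impossible. This proves Theorem~\ref{t:1D}(ii).

\subsection{Global existence for $\t\le\a$}
Consider a smooth solution on $[0,T)$, $T<\infty$. We will bound $\|u_x\|_\infty$ and a H\"older norm of $\rho$, together with $\rho^{\pm1}$. The bounds will depend only on $T$, $\min\rho_0$ and the $\cH^m$ norm of the data. Theorem~\ref{t:local}(c) then shows that smooth solutions are global. Lemma~\ref{l:env} bounds them in $\cH^m$, and approximation gives the result for all data in $\cH^m$.

Write $\Phi=B(\xi,\eta)|\xi-\eta|^{-1-\a}$, where
\[
B=h(X(\eta)-X(\xi))\Big(\fint_\xi^\eta J\Big)^{\t-1-\a},\qquad b(\xi)=c_\a B(\xi,\xi).
\]
Fix $\b$ with $\frac\a2<\b<\min\{1,\a\}$. Below, $\epsilon>0$ is small and may decrease from step to step. If $J\in C^\b$ is bounded above and below, then
\begin{equation}\label{e:Ldec}
\cL J=-b\L^\a J+R,\qquad R=\int(B(\xi,\xi+\eta)-B(\xi,\xi))\,\d_\eta J\frac{\dd\eta}{|\eta|^{1+\a}}\in C^\epsilon.
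\end{equation}
Indeed, the product in the integrand has $C^\epsilon_\xi$ norm $O(\min\{1,|\eta|^{2\b-\epsilon}\})$, and $2\b-\epsilon>\a$. Since $m>\frac12$, we have $J(\cdot,0)\in C^{\a+\epsilon}$ and $v(\cdot,0)\in C^{1+\epsilon}$. So \eqref{e:Ldec} at $t=0$ bounds $q$ in $C^\epsilon$.

\medskip\noindent{\sc Step 1: bounds on $J$.}
The upper bound is \eqref{e:Jup}. Since $\t\le\a$ and $d\le\cM$, there is $r_1>0$ such that $\phi(x,y)\ge c|x-y|^{-1}$ for $|x-y|\le r_1$. Consider a point where $J$ attains its minimum $\underline J<r_1$. There $(J(\eta)-\underline J)\dd\eta=(1-\underline J\rho(y))\dd y\ge0$, and so
\[
\cL J\ge c\int_{\underline J<|x-y|<r_1}\frac{1-\underline J\rho(y)}{|x-y|}\dd y\ge c\Big(2\log\frac{r_1}{\underline J}-\cM\Big).
\]
This exceeds $\|q\|_\infty$ when $\underline J$ is small. Hence $J$ is bounded below.

\medskip\noindent{\sc Step 2: H\"older continuity.}
We use the following case of \cite[Theorem 1.5]{KW}, which goes back to \cite{CCV}. Let a measurable, possibly time-dependent kernel be symmetric and comparable to $|\xi-\eta|^{-1-\a}$. Then a bounded weak solution $f$ of the corresponding homogeneous equation on $(t',t]\times\R$ satisfies
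\[
[f(t)]_{C^\epsilon}\le C(t-t')^{-\epsilon/\a}\sup|f|.
\]
Here $\epsilon\in(0,\a)$ and $C$ depend only on $\a$ and the comparability constants.

By Step 1, $\Phi$ becomes such a kernel after we add $|\xi-\eta|^{-1-\a}$ on $|\xi-\eta|>c$, for a small $c$. This changes \eqref{e:J} by a bounded source. The evolution operator of the modified kernel is a contraction on periodic $L^\infty$ functions. Duhamel's formula therefore bounds $J$ in $C^\epsilon$ for $t$ away from $0$. Near $t=0$ the bound comes from Theorem~\ref{t:local}(b).

\medskip\noindent{\sc Step 3: the $C^\b$ bound.}
Define $r_j$ by $\p_t\D_jJ+b\L^\a\D_jJ=r_j$, for $j\ge1$. Consider a point where $|\D_jJ|$ is maximal, say with $\D_jJ>0$. A primitive of $\D_jJ$ is $O(2^{-j}\|\D_jJ\|_\infty)$. So at this point, for every $r>0$,
\[
c_\a\L^\a\D_jJ\ge-r^{-1-\a}\int_{-r}^r\d_\eta\D_jJ\dd\eta\ge r^{-1-\a}(2r-C2^{-j})\|\D_jJ\|_\infty.
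\]
The choice $r=C2^{-j}$ gives the localized maximum principle of \cite{WZ}:
\begin{equation}\label{e:maxp}
\sup_t\|\D_jJ\|_\infty\le\|\D_jJ(\cdot,0)\|_\infty+C2^{-j\a}\sup_t\|r_j\|_\infty.
\end{equation}
Let $\varphi_j$ be the convolution kernel of $\D_j$ on $\R$. By the symmetry of $B$, the difference $r_j(\xi_0)-\D_jq(\xi_0)$ equals
\[
-\frac12\iint_{\R^2}\frac{B(\xi,\eta)-B(\xi_0,\xi_0)}{|\xi-\eta|^{1+\a}}(J(\eta)-J(\xi))(\varphi_j(\xi_0-\eta)-\varphi_j(\xi_0-\xi))\dd\xi\dd\eta.
\]
By Step 2, $|B(\xi,\eta)-B(\xi_0,\xi_0)|\lesssim(|\xi-\xi_0|+|\eta-\xi_0|)^\epsilon$. After scaling, the integral is $O(2^{j(\a-\b-\epsilon)}[J]_{C^\b})$. It converges because $\a-1<\b$ and $\b+\epsilon<\a$. So \eqref{e:maxp} yields
\[
2^{j\b}\|\D_jJ\|_\infty\le C+C2^{-j\epsilon}\sup_t[J]_{C^\b}.
\]
We use this for large $j$ and Step 1 for the remaining $j$. On every compact time interval the last term is absorbed, and $J$ is bounded in $C^\b$.

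\medskip\noindent{\sc Step 4: the Lipschitz bound.}
Now \eqref{e:Ldec} applies at all times, and $r_j=\D_j(q+R)-[\D_j,b]\L^\a J$. Hence $\|r_j\|_\infty\lesssim2^{-j\epsilon}(1+\|\L^\a J\|_\infty)$. By \eqref{e:maxp},
\[
\sup_t\|J\|_{B^{\a+\epsilon}_{\infty,\infty}}\lesssim1+\sup_t\|\L^\a J\|_\infty.
\]
Interpolation with Step 1 bounds $\L^\a J$. By \eqref{e:J} and \eqref{e:Ldec}, $u_x=J_t/J$ is bounded. This proves Theorem~\ref{t:1D}(i).

\section{Formation of singularities}\label{s:blow}

Choose $k\in\{1,n\}$ with
\begin{equation}\label{e:k}
\a+k(1-\g)<1.
\end{equation}
For $k=1$ this means $\t>n\a$, and for $k=n$ it means $\t>n-1+\a$. The idea is as follows. Compressing $k$ directions by a factor $\th$ produces a density $\th^{-k}$. Alignment then acts on the length $\th$ at the rate $\th^{-\a-k(1-\g)}$, which is integrable in $\th$ under \eqref{e:k}.

\subsection{The bootstrap and the proof of Theorem~\ref{t:blow}}
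Multiplying the initial velocity by $1/\e$ and rescaling time replaces $\cC_\rho u$ by $\e\cC_\rho u$. So it suffices to treat the latter system for one small $\e>0$.

Write $x=(x',x'')\in\T^k\times\T^{n-k}$. We take $\rho_0=1$ and an odd $u_0$ that depends only on $x'$ and takes values in $\R^k\times\{0\}$. These properties of $u$ persist, by uniqueness and because the energy of its last $n-k$ components cannot increase. The flow is $x'=X(a,t)$, $a\in\T^k$, and we use it to identify functions of $a$ with functions of $x$. With $v=X_t$ and $F=\cC_\rho u$,
\[
v_t=\e F,\qquad\rho=1/\det\n_aX.
\]

Define $\nu>0$ by $1-3\nu=\max\{0,\a+k(1-\g)\}$. Choose an even integer $p\ge3k/\nu$ so large that, with $\kappa=kp/(p+1)$,
\begin{equation}\label{e:p}
\frac\a{p^2}+\Big(1+\frac1p\Big)\max\{0,\a+\kappa(1-\g)\}<1-2\nu.
\end{equation}
Let $\varphi(a)$ be smooth, radial and nondecreasing in $|a|$, equal to $|a|^p$ near $0$ and to $1$ for $|a|\ge2$. Put $H_*(a)=\varphi(a)a$ on $[-\pi,\pi]^k$. Extend $\varphi$ and $H_*(a)-a$ periodically. Then $\n H_*$ is symmetric, and $\varphi I\le\n H_*\le\frac14K_0\varphi I$ for some $K_0\ge8$. Our data are
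\[
u_0(a)=H_*(a)-a+\psi_0(a)P(a).
\]
Here $\psi_0$ is a fixed radial cutoff equal to $1$ near $0$. The $\R^k$-valued polynomial $P$ is odd, has degree less than $p$, and has small coefficients.

For $0\le t<1$ put
\begin{gather*}
\th=1-t,\qquad g=\th+\varphi(a),\qquad\G=\th^{-1+2\nu},\\
\l=\th^{1/p^2}g^{1/p},\qquad\ell=\l g,\qquad R=g^{1+1/p}.
\end{gather*}
Thus $\l$ is a length in the variable $a$, and $\ell$ is the corresponding length in $x$. For a large integer $N$ define
\[
W=\l^N\n_a^{N+1}v,\qquad Q=\l^Ng^{-1}\n_a^{N+1}X.
\]
Norms $\|\cdot\|$ are taken in $L^2(\dd a)$. The bootstrap hypotheses are
\begin{gather}
\n_aX\ge\tfrac14gI\ \text{ as quadratic forms},\qquad|\n_aX|\le K_0g,\qquad|\n_av|\le K_0,\tag{H1}\\
\|W\|^2+\|Q\|^2\le K_1\th^\nu.\tag{H2}
\end{gather}
Constants denoted by $C_0$, and those implicit in $\sim$, depend only on the model and on $p,\varphi,\psi_0$. \emph{They do not depend on $N$.} Constants denoted by $C$ may also depend on $N$ and $K_1$. No constant depends on $\e$, $P$ or $t$.

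\begin{proposition}\label{p:boot}
There are $N$ and $K_2$, independent of $K_1$, with the following property. Suppose that {\rm(H1)} and {\rm(H2)} hold on $[0,t_1]$, $t_1<1$. Then on that interval
\begin{gather}
\l^l|\n_a^lF|\le C\G,\qquad1\le l\le p+1,\label{e:low}\\
\|W\|^2+\|Q\|^2\le(K_2+C\e)\th^\nu.\label{e:high}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
Take $K_1=2K_2+2$, with $K_2$ so large that (H2) holds strictly at $t=0$. Then \eqref{e:high} improves (H2) for small $\e$.

Consider the odd map $H=X+\th v$. It satisfies $H_t=\e\th F$ and $H(\cdot,0)=H_*+\psi_0P$. Since $g\ge\th$ and $p\ge3/\nu$, \eqref{e:low} gives
\begin{equation}\label{e:low2}
|\n_a^lF|\le C\th^{-1+\nu-(l-1)/p},\qquad1\le l\le p+1.
\end{equation}
The cases $l=1$ and $l=p+1$ show that $\n_av$ and $\n_a^{p+1}H$ differ from their initial values by at most $C\e$. Define
\[
\Xi(t)=\big(\Xi_l(t)\big)_{l=1,3,\dots,p-1},\qquad\Xi_l=\th^{-(p+1-l)/p}\,\n_a^lH(0,t).
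\]
The map $P\mapsto\Xi(0)$ is a linear isomorphism. By \eqref{e:low2},
\begin{equation}\label{e:Xi}
\th\,\Xi_l'=\frac{p+1-l}p\,\Xi_l+O(C\e).
\end{equation}

Suppose that $|\Xi|\le\eta$ on $[0,t]$. Apply Taylor's formula at $a=0$, and use $\th^{1-(l-1)/p}|a|^{l-1}\le C_0g$. This gives $|\n_a(H-H_*)|\le(C_0\eta+C\e)g$. Since $X=H-\th v$,
\begin{equation}\label{e:close}
|\n_aX-(\th I+t\n H_*)|\le(C_0\eta+C\e)g,\qquad|\n_av-(\n H_*-I)|\le C_0\eta+C\e.
\end{equation}
Now $\th+t\varphi\ge g/2$. So (H1) is improved if we choose first $\eta$ and then $\e$ small.

Under (H1) we have $\|\n u\|_\infty\le C_0/\th$. By Theorem~\ref{t:local}(c), the solution therefore stays smooth and satisfies (H1)--(H2) as long as $t<1$ and $|\Xi|\le\eta$.

Suppose that every solution with $|\Xi(0)|\le\eta$ reaches the sphere $|\Xi|=\eta$ at some first time $t_P<1$. For small $\e$, \eqref{e:Xi} shows that the sphere is crossed transversally outward. By continuous dependence, $t_P$ is continuous in $P$. Then $\Xi(0)\mapsto\Xi(t_P)$ is a continuous retraction of a ball onto its boundary, contrary to Brouwer's theorem.

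So for some $P$ the bounds (H1) and \eqref{e:close} hold on all of $[0,1)$. For this solution $\rho\sim(\th+\varphi(a))^{-k}$ and $\|\n u\|_\infty\sim|\n u(0,t)|\sim1/\th$.
\end{proof}

It remains to prove Proposition~\ref{p:boot}. We assume (H1) and (H2), and take $N\ge p+2k+2$.

\subsection{Local regularity}
Since $X(0,t)=0$, (H1) gives $|X(a)|\sim g|a|$ on the fundamental cube. Hence
\begin{equation}\label{e:sizes}
R\sim\th^{1+1/p}+\operatorname{dist}(x',2\pi\Z^k),\qquad\ell=\th^{1/p^2}R,\qquad\rho\sim R^{-\kappa},\qquad|u|\le C_0.
\end{equation}
Because $\kappa<k$, the averages of the density satisfy
\begin{equation}\label{e:avg}
M_z\rho(x)\sim\fint_{B(x,|z|)}\rho\sim(R(x)+|z|)^{-\kappa},\qquad|z|\le\pi.
\end{equation}
Also $|\n_a^lg|\le Cg^{1-l/p}$ and $|\n_x\ell|\le C_0$. In particular $g$, $\l$ and $\ell$ are comparable to constants on label balls of radius $cg^{1/p}$. Put
\[
\Theta=1+\sum_{l=0}^N\l^l\big(|\n_a^{l+1}v|+g^{-1}|\n_a^{l+1}X|\big).
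\]

By \emph{local units} at a point we mean that labels and velocities are divided by $\l$, positions by $\ell$, and the density by $g^{-k}$, all evaluated at that point. Since $\th^\nu\le\l^k$, the hypotheses say that in these units $X$ is bi-Lipschitz, $v$ is Lipschitz, and their derivatives of order $N+1$ are bounded in $L^2$ on a ball of fixed radius. Interpolation and the Sobolev embedding have two consequences.

First, $\Theta^2$ has averages at most $C$ on label balls of radius $c\l$. By covering,
\begin{equation}\label{e:Thavg}
\fint_{B(x,cR(x))}\Theta^2\le C.
\end{equation}
Second, assign the \emph{order} $l$ to each of
\[
\n_a^{l+1}X,\quad\n_a^{l+1}v,\quad\n_x^{l+1}X^{-1},\quad\n_x^l\rho,\quad\n_x^{l+1}u,\quad\n_x^{l+1}\ell.
\]
In local units, a quantity of order $l$ is bounded by $C$ if $l\le N-k$, and by $C\Theta$ if $l\le N$. Since $N>2k$, we have the following rule.
\begin{itemize}
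\item[(P)] In a product of factors of orders at most $N$, with total order at most $N+2$, all factors but at most one are bounded by $C$.
\end{itemize}

\subsection{Near and far pairs}
We consider pairs $x=(x',0)$, $y=x+z$, and write $\d f=f(y)-f(x)$ and $\O=\O(x,y)$. Let
\[
\chi=\chi_0\Big(\frac{|z|^2}{c_1^2\ell(x)\ell(y)}\Big),
\]
where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. The constant $c_1$ is small and independent of $N$.

Call a pair \emph{near} if it lies in the support of $\chi$, and \emph{far} if it lies in the support of $1-\chi$. For near pairs $|z|\le2c_1\ell(x)$ and $\phi\sim\phi_0$, and all the weights are comparable to constants on $B(x,2|z|)$. For far pairs $\ell(x)+\ell(y)\le C_0|z|$. Inserting $\chi$ and $1-\chi$ in the kernel gives $F=F_\near+F_\far$.

For $f\ge0$ define
\begin{align*}
f^\sharp&=f(x)+f(y)+\fint_{[x,y]}f+\fint_\O f+\fint_{\p\O}f,\\
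f^\flat&=(1+B[1])\Big(f(x)+f(y)+\frac{M_z(\rho f)}{M_z\rho}\Big)+B[f],\\
B[f]&=\frac{\ell(x)}{|z|^{n+1}M_z\rho}\int_{\p\O}|\z-y|\,\rho(\z)f(\z)\dd S(\z).
\end{align*}
We also set $\dd\pi=\min\{1,|z|^2/\ell(x)^2\}\,\phi_0\,\rho(x)\rho(y)\dd x'\dd z$.

\begin{lemma}\label{l:weights}
For every $x$,
\begin{equation}\label{e:rate}
\int\min\{1,|z|^2/\ell(x)^2\}\,\phi_0\,\rho(y)\dd z\le C\G.
\end{equation}
Moreover,
\begin{equation}\label{e:schur}
\int_\near(\Theta^2)^\sharp\dd\pi+\int_\far(\Theta^2)^\flat\dd\pi\le C\G.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:avg}, the shell $|z|\sim r$ contributes at most
\[
C\min\{1,r^2/\ell^2\}\,r^{-\a}(R+r)^{-\kappa(1-\g)}
\]
to \eqref{e:rate}. The sum over dyadic $r\le\ell$ is comparable to its last term. There are $O(1+|\log\th|)$ shells with $r\ge\ell$. On these, $r\gtrsim\th^{1/p^2}(R+r)$ and $R+r\ge\th^{1+1/p}$. So \eqref{e:rate} follows from \eqref{e:p}.

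\medskip\noindent{\sc Step 1: \eqref{e:schur} with $1$ in place of $\Theta$.}
The total mass $\int\rho\dd x'$ is constant. By \eqref{e:rate}, only $\int_\far B[1]\dd\pi$ remains to be bounded. If $R(x)\ge C_0|z|$ with $C_0$ large, then $B[1]\lesssim\ell(x)/|z|\le C$.

Consider the remaining pairs with $r\le|z|\le2r$. Here $r\gtrsim\th^{1+1/p}$. Use \eqref{e:sizes} and \eqref{e:avg}, and rescale by $r$ about the nearby lattice points. These pairs contribute at most $Cr^{-\a-\kappa(1-\g)}r^{k-\kappa}\,\mathcal I$, where
\[
\mathcal I=\iint_{|x'|\le C_0,\ 1\le|z|\le2}\max\{1,|x'|^{1-\kappa}\}\,|y'|^{-\kappa}\int_{\p\O}|\z-y|\,|\z'|^{-\kappa}\dd S\dd x'\dd z.
\]
By \eqref{e:p}, it suffices to show that $\mathcal I<\infty$.

Let $\vartheta$ range over $\p\O(0,\be_1)$. Since this boundary is Lipschitz and $\kappa<n$, we have $\int|\vartheta|^{1-\kappa}\dd S<\infty$. As $z$ ranges over the shell, the point $|z|U_z\vartheta$ is spread over a shell of radius $\sim|\vartheta|$, as in the Appendix.

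If $k=1$ or $|x'|\ge\frac12$, the first factor in $\mathcal I$ is bounded. Fix $y$ and write $\z=y+|z|U_{-z}\vartheta$. The average of $|\z'|^{-\kappa}$ in $z$ is $O(|\vartheta|^{-\kappa})$, and $|\z-y|\sim|\vartheta|$. The remaining factor $|y'|^{-\kappa}$ is integrable.

Otherwise $k=n\ge2$, $\kappa\ge1$, $|x|<\frac12$ and $|y|\ge\frac12$. Fix $x$ and write $\z=x+|z|U_z\vartheta$. The average of $|\z|^{-\kappa}$ in $z$ is at most $C(|x|+|\vartheta|)^{-\kappa}\le C|x|^{-1}|\vartheta|^{1-\kappa}$. We are left with $\int|x|^{-\kappa}\dd x<\infty$.

\medskip\noindent{\sc Step 2: averaging over similarities.}
By periodicity we may integrate over the pairs whose midpoint has $x'$-component in $[-\pi,\pi]^k$. All the points involved then satisfy $\z'\in[-\frac{3\pi}2,\frac{3\pi}2]^k$. There $R(\z)\sim\th^{1+1/p}+|\z'|$.

Let $S\z=\varsigma O\z+\z_0$ be a random similarity. Here $\varsigma\in[1,1+c]$, the rotation $O\in SO(k)$ is within $c$ of the identity, and $\z_0\in\R^k\times\{0\}$ satisfies $|\z_0|\le c\th^{1+1/p}$. The three parameters are independent and uniformly distributed. We have $S\O(x,y)=\O(Sx,Sy)$. By \eqref{e:sizes} and \eqref{e:avg}, all weights in \eqref{e:schur} change by bounded factors under $S$.

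Change variables by $S$. The left side of \eqref{e:schur} is then at most $C$ times the same expression with $\Theta^2\circ S$ in place of $\Theta^2$. The regions of integration are enlarged by fixed factors, which does not affect Step 1.

For each $\z$, the law of $(S\z)'$ has density $O(R(\z)^{-k})$ and is supported in a ball of radius $C_0cR(\z)$ about $\z'$. Indeed, the translation spreads the point if $|\z'|\le\th^{1+1/p}$, and the dilation and rotation spread it otherwise. By \eqref{e:Thavg}, the expectation of $\Theta^2(S\z)$ is at most $C$. Taking expectations reduces \eqref{e:schur} to Step 1.
\end{proof}

Define the dissipation
\[
\cE(f)=\iint\chi\phi\,|\d f|^2\rho(x)\rho(y)\dd x'\dd z.
\]
For $f=W$ and $f=Q$ we have
\begin{equation}\label{e:osc}
\iint_\near\phi_0\,|\osc f|^2\rho(x)\rho(y)\dd x'\dd z\le C_0\cE(f)+C\G,
\end{equation}
where $\osc$ is taken componentwise. To see this, apply Lemma~\ref{l:geom}(i) for each $x$ with $r=2c_1\ell(x)$. The pairs with $\chi=1$ contribute to $\cE(f)$. The other pairs are far, and \eqref{e:schur} applies to them because $|f|\le\Theta$.

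\subsection{Estimates on the far part}
We claim that
\begin{equation}\label{e:far}
\l^l|\n_a^lF_\far|\le C\G\quad(l\le N-k),\qquad\l^{N+1}|\n_a^{N+1}F_\far|\le C\int_\far\phi_0\,\Theta^\flat\rho(y)\dd z.
\end{equation}
Use a smooth periodic partition of unity in the midpoint of $x'$ and $y'$. It suffices to treat one piece $F^0$, in which this midpoint lies in $[-\pi-\frac12,\pi+\frac12]^k$. Then $R(\z)\sim\th^{1+1/p}+|\z'|$ at all the points involved.

Following the vector field method, let $\cV$ consist of the fields
\[
\th^{1+1/p}\p_i,\qquad x\cdot\n,\qquad x_i\p_j-x_j\p_i\qquad(i,j\le k),
\]
each multiplied by $\th^{1/p^2}$. We have $|x'|^2\p_i=x_i\,x'\cdot\n+\sum_jx_j(x_j\p_i-x_i\p_j)$. So, on functions of $x'$ and for each $l$, the quantities
\[
\sum_{j\le l}|\cV^jf|\qquad\text{and}\qquad\sum_{j\le l}\ell^j|\n^jf|
\]
bound each other up to a factor $C$.

Each $V\in\cV$ generates similarities. Therefore
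\[
V\int K(x,y)\dd y=\int(V_x+V_y+\n\cdot V)K\dd y,\qquad(V_x+V_y)\fint_\O f=\fint_\O Vf,
\]
and $(V_x+V_y)|z|$ is a bounded constant times $|z|$. Thus, for $j\le N$, $\cV^jF^0$ is a sum of integrals of terms
\[
K(x,y)\,(M_z\rho)^{-\g}\prod_i\frac{M_z(\cV^{j_i}\rho)}{M_z\rho}\cdot\d(\cV^{j'}u)\cdot\cV^{j''}\rho(y).
\]
Here $K$ is $|z|^{-n-\a}$ times derivatives of the cutoffs, and the total number of derivatives is at most $j$. By (P), such a term is at most $C\phi_0\Theta^\flat\rho(y)$. If $j\le N-k$, it is at most $C\phi_0\rho(y)$.

For the derivative of order $N+1$ we apply $\ell(x)\n_x$ to these terms \emph{with $y$ fixed}. No further derivative falls on $\rho(y)$. A derivative of $|z|$ costs $\ell(x)/|z|\le C$. By the bound on the speed of $\p\O$ in Section~\ref{s:prelim},
\[
\ell(x)\Big|\n_x\int_\O f\Big|\le C\frac{\ell(x)}{|z|}\int_{\p\O}|\z-y||f|\dd S.
\]
This produces a factor $B[\Theta]$ or $B[1]$. By (P), the result is again at most $C\phi_0\Theta^\flat\rho(y)$. Finally, the chain rule, (P) and \eqref{e:rate} convert these bounds into \eqref{e:far}.

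By Cauchy--Schwarz, $\Theta(x)\Theta^\flat\le C(\Theta^2)^\flat$. Also $|W|\le\Theta$ and $\l^{-1}\le\th^{-2/p}\le\th^{-\nu}$. So \eqref{e:schur} and \eqref{e:far} give
\begin{equation}\label{e:farE}
\Big|\int\l^N\n_a^{N+1}F_\far\cdot W\dd a\Big|\le C\th^{-1+\nu}.
\end{equation}

\subsection{Estimates on the near part}
We have $F_\near=I(b,u)$ with $b=\chi h(M_z\rho)^{-\g}\rho(y)$. In local units, the $x$-derivatives of $b$ of order at most $p+1$ are bounded and Lipschitz in $z$. The same derivatives of $u$ are $C^2$. The splitting \eqref{e:split} therefore gives
\[
\ell^l|\n_x^lF_\near|\le C\l\rho^{1-\g}\ell^{-\a}\le C\G,\qquad l\le p+1.
\]
Together with \eqref{e:far}, this proves \eqref{e:low}.

At the top order we parametrize pairs by $(a,\tilde a,z'')$, where $x'=X(a)$ and $y'=X(a+\tilde a)$. Then $\dd a\dd\tilde a\dd z''=\rho(x)\rho(y)\dd x'\dd z$. From now on, $a$-derivatives of functions of pairs are taken with $\tilde a$ and $z''$ fixed.

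Let $\p=\p_{i_1}\cdots\p_{i_{N+1}}$. In the next lemma, $Q$ stands for the component of $Q$ that corresponds to $\p$.

\begin{lemma}\label{l:near}
For near pairs, $\l^l|\n_a^l(\chi\phi)|$ is at most $C\phi_0$ if $l\le N-k$, and at most $C\phi_0\Theta^\sharp$ if $l\le N$. Moreover,
\[
\l^{N+1}|\p(\chi\phi)|\le\phi_0\Big(C_0\frac\ell{|z|}\osc Q+C\Theta^\sharp\Big).
\]
Here $\l$ and $\ell$ are evaluated at $x$.
\end{lemma}

\begin{proof}
We work in local units at $x$, and put $Y=\p X$. For $l\le N$, the derivative $\n_a^lz=\d(\n_a^lX)$ is $|z|$ times an average over $[x,y]$ of quantities of order $l$. Also $\p z=\d Y=O(\Theta^\sharp)$.

Write
\[
M_z\rho=\fint_{\O(0,\be_1)}\rho(\z_\vartheta)\dd\vartheta,\qquad\z_\vartheta=x+|z|U_z\vartheta,
\]
with a local smooth choice of $U_z$. By homogeneity in $z$, the derivatives $\n_a^l\z_\vartheta$ have order at most $l$ for $l\le N$, and $\p\z_\vartheta=O(\Theta^\sharp)$.

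The chain rule and (P) now give the first two assertions. They also show that $\p(\chi\phi)$ is $O(C\phi_0\Theta^\sharp)$, apart from the two terms that are linear in $\p z$ and in $\p M_z\rho$. These two terms are bounded by $C_0\phi_0(|\d Y|/|z|+|\p M_z\rho|)$.

In the same way,
\[
\p M_z\rho=\fint_\O\n^{N+1}\rho(\z)[A_1(\z),\dots,A_{N+1}(\z)]\dd\z+O(C\Theta^\sharp).
\]
Here $A_j=\p_{i_j}\z_\vartheta$ is an affine function of $\z$ with bounded gradient. It differs on $\O$ by $O(|z|)$ from the Lipschitz field $(\p_{i_j}X)\circ X^{-1}$. Replace each $A_j$ by this field. The error is the average of $\n^{N+1}\rho$ against a tensor of size $C|z|$ with gradient at most $C$. One integration by parts bounds it by
\[
C\fint_\O|\n^N\rho|+C\fint_{\p\O}|\n^N\rho|\le C\Theta^\sharp.
\]
After the replacement, the integrand equals, up to $O(C\Theta(\z))$,
\[
\p(1/\det\n_aX)=-\rho\,\n_x\cdot Y+O(C\Theta)=-\n_\z\cdot\big(\rho\,(Y-Y(x))\big)+O\big(C\Theta(\z)+C\Theta(x)\big).
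\]
The divergence theorem gives $|\p M_z\rho|\le C_0|z|^{-1}\osc Y+C\Theta^\sharp$.

Finally, $Q$ is $Y$ times a Lipschitz weight that equals $1$ at $x$. Hence $\osc Y\le\osc Q+C|z|\Theta^\sharp$.
\end{proof}

By symmetry, $\int F_\near\cdot\psi\dd a=-\frac12\iint\chi\phi\,\d v\cdot\d\psi$. Replacing $\psi$ by its derivative and integrating by parts in $a$, we obtain
\[
\int\l^N\p F_\near\cdot W\dd a=-\frac12\iint\p(\chi\phi\,\d v)\cdot\d(\l^NW)\dd a\dd\tilde a\dd z''.
\]
Here $W$ denotes the component that corresponds to $\p$. Put $\mathsf r=|z|\Theta^\sharp/\ell$. With $\l=\l(x)$, both $\l^N\d(\p v)$ and $\l^{-N}\d(\l^NW)$ differ from $\d W$ by at most $C\mathsf r$. Further,
\[
|\d v|\le C_0\l|z|/\ell,\qquad\l^{l-1}|\d\n_a^lv|\le C\mathsf r\quad(l\le N),
\]
and in the last bound $\mathsf r$ can be replaced by $|z|/\ell$ if $l\le N-k$. The Leibniz rule and Lemma~\ref{l:near} give
\[
\big|\l^N\p(\chi\phi\,\d v)-\chi\phi\,\d W\big|\le\phi_0(C_0\osc Q+C\mathsf r).
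\]
By \eqref{e:schur},
\begin{equation}\label{e:r}
\iint_\near\phi_0\,\mathsf r^2\rho(x)\rho(y)\dd x'\dd z\le C\G.
\end{equation}
Apply Young's inequality and \eqref{e:osc}, and sum over $\p$. We arrive at
\begin{equation}\label{e:nearE}
\int\l^N\n_a^{N+1}F_\near\cdot W\dd a\le-\tfrac14\cE(W)+C_0\cE(Q)+C\G.
\end{equation}

\subsection{The energy inequality}
Let $\mu=-\l_t/\l=\frac1{p^2\th}+\frac1{pg}$. Then
\[
W_t=-N\mu W+\e\l^N\n_a^{N+1}F,\qquad Q_t=-N\mu Q+(Q+W)/g.
\]
By \eqref{e:farE} and \eqref{e:nearE},
\begin{multline}\label{e:E1}
\ddt\big(\|W\|^2+\|Q\|^2\big)\le-\Big(\frac{2N}{p^2}-3\Big)\frac{\|W\|^2+\|Q\|^2}\th\\
-\frac\e2\cE(W)+C_0\e\cE(Q)+C\e\th^{-1+\nu}.
\end{multline}
It remains to control $\cE(Q)$. The measure $\dd a\dd\tilde a\dd z''$ does not depend on time. Since $|\n u|\le C_0/\th$, Lemma~\ref{l:geom}(ii) gives $|\p_t(\chi\phi)|\le C_0\phi_0/\th$ for near pairs with fixed labels. Also
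\[
\d Q_t=-N\mu(x)\,\d Q+\frac{\d Q+\d W}{g(x)}+O(C\mathsf r/\th).
\]
Using \eqref{e:osc}, \eqref{e:r} and $g\ge\th$, we find
\begin{equation}\label{e:E2}
\th\ddt\cE(Q)\le-\Big(\frac{2N}{p^2}-C_0\Big)\cE(Q)+\frac12\cE(W)+C\G.
\end{equation}
Set $E=\|W\|^2+\|Q\|^2+\e\th\cE(Q)$. Adding \eqref{e:E1} and $\e$ times \eqref{e:E2} gives
\[
E'\le-\Big(\frac{2N}{p^2}-C_0\Big)\frac E\th+C\e\th^{-1+\nu}.
\]
Since $C_0$ does not depend on $N$, we can fix $N$ so that $2N/p^2-C_0\ge1$. Then $(E/\th)'\le C\e\th^{-2+\nu}$, and hence
\[
E\le\th E(0)+C\e\th^\nu.
\]
The value $E(0)$ is bounded in terms of $N$ and the fixed family of data, uniformly for $\e\le1$. This proves \eqref{e:high} and Proposition~\ref{p:boot}, and completes the proof of Theorem~\ref{t:blow}.

\section{Appendix: oscillation over communication domains}

\begin{proof}[Proof of Lemma~\ref{l:geom}]
(i) Write $z=r'U\be_1$, where $U$ is distributed by the Haar measure of $SO(n)$, or is a random sign if $n=1$. The points of $\p\O(x,x+z)$ are $x+r'U\vartheta$, with $\vartheta\in\p\O(0,\be_1)$ and $|\vartheta|\le1$. For fixed $\vartheta\ne0$, the vector $U\vartheta$ is uniformly distributed on the sphere of radius $|\vartheta|$. Therefore
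\[
\int_0^r\!\!\int|f(x+r'U\vartheta)-f(x)|^2\dd U\frac{\dd r'}{r'^{1+\a}}
=|\vartheta|^\a\int_0^{r|\vartheta|}\!\!\int|f(x+r'U\be_1)-f(x)|^2\dd U\frac{\dd r'}{r'^{1+\a}}.
\]
Average in $\vartheta$ and apply Cauchy--Schwarz.

(ii) The factor $h(z)|z|^{-n-\a+\t}$ in \eqref{e:kernel} changes at a rate of at most $C|z|^{-n-\a+\t-1}|\d_zY|$, and only where $|z|\le r_0$. It remains to estimate the change of the mass of $\O=\O(x,x+z)$.

Let $S_\epsilon$ be a smooth family of similarities that take $x$ and $x+z$ to their positions at time $\epsilon$, with $S_0$ the identity. The new mass is the old mass of the set
\[
\{\z:S_\epsilon^{-1}(\z+\epsilon Y(\z))\in\O\}.
\]
The map in this formula displaces a point $\z\in B(x,2|z|)$ by at most
\[
C|\epsilon|\big(|Y(\z)-Y(x)|+|\d_zY(x)|\big)+O(\epsilon^2).
\]
Only points within this distance of $\p\O$ can enter or leave. Since $\p\O$ is Lipschitz and $Y$ is continuous, the mass changes by at most
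\[
C|\epsilon|\,|z|^{n-1}\sup\rho\cdot\osc Y+o(\epsilon).
\]
The mass itself is at least $c|z|^n\inf\rho$, and the claim follows.
\end{proof}

\end{document}
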